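\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Restate}[3]{\medskip\par\noindent{\bf #1 \ref{#2}.} {\it #3}\par\medskip}

\title[A short proof of Susse's threshold]{A short proof of Susse's threshold for Morse subgroups of random right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Susse proved that $\sqrt{\log n/(2n)}$ is the sharp density threshold at which a random right-angled Coxeter group loses its one-ended hyperbolic Morse special subgroups. We give short proofs of both sides of this threshold. Below it, one degree count controls every term of a second moment. Above it, a union bound over sets of five vertices excludes Morse cycles of all lengths $k\ge5$ at once.
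\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma=(V,E)$ determines the right-angled Coxeter group
$$W_\Gamma=\langle V\mid v^2=1\text{ for }v\in V,\ vw=wv\text{ for }\{v,w\}\in E\rangle .$$
Omitting the relations $v^2=1$ gives a right-angled Artin group. Each right-angled Artin group has finite index in some right-angled Coxeter group \cite{DJ}, and one would like to know which $W_\Gamma$ arise this way, at least up to quasi-isometry. The Morse boundary \cite{CS,Cordes} supplies an obstruction. For right-angled Artin groups it is totally disconnected \cite{CCS}, whereas Behrstock \cite{Behrstock} showed that a suitably placed cycle in $\Gamma$ puts a circle in the Morse boundary of $W_\Gamma$.

Susse \cite{Susse} determined when an Erd\H{o}s--R\'enyi graph $\Gamma\in\G(n,p)$ has such a cycle. The purpose of this note is to give a simpler proof of that result, which consists of the next two statements \cite[Theorem 3.3 and Corollary 3.5]{Susse}. Throughout, $\lambda=\sqrt{1/2}$.

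\Restate{Theorem}{thm:main}{Suppose that $np\to\infty$ and $p\le\lambda\sqrt{\log n/n}$. Then a.a.s.\ some Morse subgroup of $W_\Gamma$ is a closed hyperbolic surface group, and a circle embeds in the Morse boundary of $W_\Gamma$, which is therefore not totally disconnected.}

\Restate{Corollary}{cor:free}{Fix $\epsilon>0$ and suppose that $p>(\lambda+\epsilon)\sqrt{\log n/n}$. Then a.a.s.\ all special subgroups of $W_\Gamma$ that are both hyperbolic and Morse are virtually free.}

In \cite{Susse} the first statement has $\lambda-\epsilon$ in place of $\lambda$; our argument does not need this margin.

Both proofs are guided by one observation. Near the threshold, a given pair of vertices is an edge with probability about $n^{-1/2}$. The probability that it has no common neighbor, roughly $e^{-np^2}$, is also about $n^{-1/2}$. Five vertices span ten pairs, so asking each pair to do one or the other should cost about $n^{-5}$, \emph{whichever graph the five vertices induce}. This balances the number of ways to choose them.

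For Corollary~\ref{cor:free}, this means that five consecutive vertices of a cycle already detect the threshold, provided that all their non-adjacent pairs are used. The proof in \cite{Susse} instead travels around the whole cycle, conditioning successively on its pairs at distance two. It needs bounds on the longest induced cycle and on the clique number, a lemma on conditional probabilities, and four further density ranges that draw on \cite{BFRHS,BHS}. We replace all of this by two direct estimates for a set of five vertices.

For Theorem~\ref{thm:main} we keep Susse's plan, which is to apply the second moment method to induced pentagons whose diagonals have no outside common neighbor. In \cite{Susse} each way that two pentagons can meet gets its own conditional probability calculation. We use only that a union of pentagons has at least as many sides as vertices, and at least as many diagonals as vertices. This is the idea of a balanced graph, due to Erd\H{o}s and R\'enyi \cite{ER60}, applied to sides and diagonals simultaneously.

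The passage from Morse cycles to common neighborhoods that are cliques is also taken from \cite{Susse}, and common neighborhoods were compared with cliques earlier in \cite{BFRHS}. We know of no proof of the threshold other than Susse's. The closest later work is by Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry \cite{BCF}, who settled Susse's conjecture on connectivity of the square graph. They also locate the density at which every non-edge becomes a diagonal of an induced $4$--cycle. That property excludes Morse cycles of length at least five, but it first holds at twice the density considered here.

At the end of the note we apply the same count to $4$--cycles and recover Susse's corollaries on right-angled Artin groups and on the square graph.

\section{Preliminaries and notation}

\subsection{Graph Theory Background}

We write $S^{(2)}$ for the set of two-element subsets of $S$. A \emph{non-edge} of $\Gamma$ is an element of $V^{(2)}\setminus E$, and a \emph{clique} is a vertex set, possibly empty, that contains no non-edge. A \emph{square} is an induced $4$--cycle, and its two non-edges are its \emph{diagonals}. Thus a non-edge is a diagonal of no square exactly when its common neighbors form a clique.

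\begin{defn}
An induced subgraph $\Lambda\subseteq\Gamma$ is \emph{Morse} if each square of $\Gamma$ with a diagonal in $\Lambda$ lies entirely in $\Lambda$.
\end{defn}

Let $C=(v_1,\dots,v_k)$ be a tuple of $k\ge4$ distinct vertices. Its \emph{sides} are the pairs $\{v_i,v_{i+1}\}$, with indices modulo $k$, and its \emph{diagonals} are its other pairs. We call $C$ \emph{clean} if every side is an edge, no diagonal is an edge, and no vertex outside $C$ is adjacent to both ends of a diagonal. A clean tuple spans a Morse $k$--cycle: if a square has a diagonal in $C$, then its other two vertices are adjacent to both ends of that diagonal, so they belong to $C$.

\subsection{Probability Notation and Background}

The random graph $\Gamma\in\G(n,p)$ has $n$ vertices, and each pair is an edge independently with probability $p=p(n)\in(0,1)$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. Logarithms are natural, and $n$ is always assumed large.

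The proof of the threshold uses two elementary facts. The first is Chebyshev's inequality: if $\E[X]>0$ and $\E[X^2]\le(1+o(1))\E[X]^2$, then a.a.s.\ $X\ge\E[X]/2$. The second is that a binomial variable $M\sim\Bin(N,r)$ satisfies
\begin{equation}\label{eq:binomial}
\E[t^M]=(1-(1-t)r)^N\le e^{-(1-t)Nr}\qquad\text{for }0<t\le1 .
\end{equation}

\subsection{Geometric Group Theory Background}

A subset $H$ of a finitely generated group is \emph{Morse} if, for all $K$ and $L$, some bounded neighborhood of $H$ contains every $(K,L)$--quasi-geodesic with endpoints in $H$. This property is preserved by quasi-isometries and by passing to a subset at finite Hausdorff distance. Morse subgroups are finitely generated and undistorted \cite[Theorem 1.2]{Tran}.

The vertices of an induced subgraph $\Lambda\subseteq\Gamma$ generate a copy of $W_\Lambda$ in $W_\Gamma$, called a \emph{special subgroup}. If $\Lambda$ is a square, then $W_\Lambda$ is virtually $\mathbb Z^2$. If $\Lambda$ is a $5$--cycle, then $W_\Lambda$ is the reflection group of a right-angled pentagon in $\mathbb H^2$. We translate between graphs and groups with the same deterministic results as \cite{Susse}.

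\begin{prop}\label{prop:groups}
Let $\Lambda$ be an induced subgraph of a finite graph $\Gamma$.
\begin{enumerate}
\item The subgroup $W_\Lambda$ is Morse in $W_\Gamma$ exactly when $\Lambda$ is Morse in $\Gamma$ \textup{(\cite[Proposition 4.9]{Genevois}, \cite[Theorem 7.5]{RST})}.
\item The Gromov boundary of a hyperbolic Morse subgroup of $W_\Gamma$ embeds topologically in the Morse boundary of $W_\Gamma$ \textup{(\cite{Cordes}, \cite[Theorem 1.4]{Tran})}.
\item If $\Lambda$ has no induced cycle of length at least $4$, then $W_\Lambda$ is virtually free \textup{(\cite{GLR,LS})}.
\end{enumerate}
\end{prop}

\section{Proofs of the Main Theorems}

From now on $\Gamma\in\G(n,p)$, and we write
$$x=np^2,\qquad \theta=e^{-x},\qquad q=1-p .$$
We begin by checking that each diagonal of a clean tuple costs a factor of $\theta$.

\begin{lem}\label{lem:theta}
Suppose that $np^3\to0$. Let $S$ be a set of at most ten vertices and let $D\subseteq S^{(2)}$. The probability that no vertex outside $S$ is adjacent to both ends of a pair in $D$ is $(1+o(1))\theta^{|D|}$, uniformly in $S$ and $D$.
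\end{lem}

\begin{proof}
Two distinct pairs cover at least three vertices. By inclusion--exclusion, a given vertex outside $S$ is therefore adjacent to both ends of some pair in $D$ with probability $|D|p^2+O(p^3)$. These events are independent for different vertices, so the required probability is
\[
\bigl(1-|D|p^2+O(p^3)\bigr)^{n-|S|}=\exp\bigl(-|D|x+O(np^3+p^2)\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:pentagon}
If $np\to\infty$ and $p\le\lambda\sqrt{\log n/n}$, then a.a.s.\ $\Gamma$ has a Morse $5$--cycle.
\end{thm}

\begin{proof}
Put $\mu=np\theta$. Since $x\le\frac12\log n$, we have $\mu^2=xne^{-2x}\ge x$. Hence $np=\mu e^{x}\le\mu e^{\mu^2}$, which forces $\mu\to\infty$. Also $np^3\to0$, so by Lemma~\ref{lem:theta} the number $X$ of clean $5$--tuples satisfies
$$\E[X]=(1+o(1))\,n^5p^5q^5\theta^5=(1+o(1))\mu^5 .$$

Take any two $5$--tuples $C,C'$, possibly equal. Let $S$ be the union of their vertex sets, $F$ the union of their sets of sides, and $D$ the union of their sets of diagonals. Put $s=|S|$. Every vertex of $S$ lies in at least two pairs of $F$ and at least two pairs of $D$, so
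$$|F|\ge s\qquad\text{and}\qquad|D|\ge s .$$
If both tuples are clean, then every pair in $F$ is an edge, and no vertex outside $S$ is adjacent to both ends of a pair in $D$. These two events depend on disjoint sets of pairs. Therefore
\begin{equation}\label{eq:pair}
\Pb[C\text{ and }C'\text{ are clean}]\le(1+o(1))\,p^{|F|}\theta^{|D|},
\end{equation}
which is at most $(1+o(1))(p\theta)^s$. There are at most $n^{10}$ choices of $(C,C')$ with $s=10$, and $O(n^s)$ choices for each $s\le9$. Summing gives
$$\E[X^2]\le(1+o(1))\mu^{10}+O(\mu^9)=(1+o(1))\E[X]^2 .$$
By Chebyshev's inequality, a.a.s.\ $X>0$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $np\to\infty$ and $p\le\lambda\sqrt{\log n/n}$. Then a.a.s.\ some Morse subgroup of $W_\Gamma$ is a closed hyperbolic surface group, and a circle embeds in the Morse boundary of $W_\Gamma$, which is therefore not totally disconnected.
\end{thm}

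\begin{proof}
Let $C$ be the cycle given by Theorem~\ref{thm:pentagon}. By Proposition~\ref{prop:groups}(1), $W_C$ is Morse, and hence so are its finite index subgroups. As $W_C$ is a cocompact reflection group of $\mathbb H^2$, one of these is a closed hyperbolic surface group. Its Gromov boundary is a circle, and Proposition~\ref{prop:groups}(2) applies.
\end{proof}

We turn to the other side of the threshold. The next statement requires no upper bound on $p$.

\begin{prop}\label{prop:five}
Fix $\epsilon>0$ and suppose that $p>(\lambda+\epsilon)\sqrt{\log n/n}$. Then a.a.s.\ every set of five vertices with at least three non-edges contains a diagonal of a square of $\Gamma$. In particular, a.a.s.\ no cycle of length at least $5$ is Morse.
\end{prop}

\begin{proof}
The second assertion follows from the first: an induced cycle of length at least $5$ contains no square, and five consecutive vertices on it span at least five non-edges.

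Fix a set $S$ of five vertices and a set $D\subseteq S^{(2)}$ of size $d\ge3$. Let $B$ be the event that $D$ is the set of non-edges in $S$ and that the common neighbors of each pair in $D$ form a clique. There are $O(n^5)$ choices of $(S,D)$, so it suffices to show that $\Pb[B]=o(n^{-5})$.

We reveal $\Gamma$ in three independent stages: the pairs inside $S$, the pairs with one end in $S$, and the pairs outside $S$. The first stage agrees with $D$ with probability $p^{10-d}q^d$. Put $t=1/\log n$. For each $n$ one of the following cases applies, and the estimates in each are uniform in $p$, $S$ and $D$.

\smallskip
\underline{Case 1: $p\le t$.} For $f\in D$, let $N_f$ be the set of vertices outside $S$ whose set of neighbors in $S$ is exactly $f$. These sets are disjoint and are determined by the second stage. Their total size is $M\sim\Bin(n-5,dp^2q^3)$. The event $B$ requires each of them to be a clique. Since $\binom j2\ge j-1$ for all integers $j\ge0$, the third stage achieves this with probability
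$$\prod_{f\in D}p^{\binom{|N_f|}{2}}\le\prod_{f\in D}t^{|N_f|-1}=t^{M-d}.$$
By \eqref{eq:binomial} and $q\ge1-t$, we have $\E[t^M]\le e^{-(1-o(1))dx}$. Thus
$$n^5\,\Pb[B]\le n^5p^{10-d}\,t^{-d}\,\E[t^M]\le x^5\,t^{-d}\,p^{-d}\,e^{-(1-o(1))dx}.$$
Now $x\ge c\log n$, where $c=(\lambda+\epsilon)^2>\frac12$. It follows that $x^5t^{-d}=e^{o(x)}$ and that $p^{-1}\le\sqrt n\le e^{x/(2c)}$. Hence
$$n^5\,\Pb[B]\le\exp\Bigl(-\bigl(1-\tfrac1{2c}-o(1)\bigr)dx\Bigr)\to0 .$$

\smallskip
\underline{Case 2: $p>t$.} Choose one pair in $D$, and let $M\sim\Bin(n-5,p^2)$ count its common neighbors outside $S$. Put $m=\lfloor(n-5)t^2/2\rfloor=n^{1-o(1)}$. Markov's inequality and \eqref{eq:binomial} give $\Pb[M<m]\le2^m\E[2^{-M}]\le(2/e)^m$. If $M\ge m$, the third stage makes these neighbors a clique with probability at most $p^{\binom m2}\le e^{-q\binom m2}$. Using $z^3e^{-z}\le6$ for $z\ge0$, we obtain
\[
\Pb[B]\le(2/e)^m+q^3e^{-q\binom m2}\le(2/e)^m+6\binom m2^{-3}=n^{-6+o(1)}.\qedhere
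\]
\end{proof}

\begin{cor}\label{cor:free}
Fix $\epsilon>0$ and suppose that $p>(\lambda+\epsilon)\sqrt{\log n/n}$. Then a.a.s.\ all special subgroups of $W_\Gamma$ that are both hyperbolic and Morse are virtually free.
\end{cor}

\begin{proof}
Assume that $\Gamma$ satisfies the conclusion of Proposition~\ref{prop:five}, and let $W_\Lambda$ be hyperbolic and Morse. A hyperbolic group has no subgroup $\mathbb Z^2$, so $\Lambda$ contains no square. By Proposition~\ref{prop:groups}(1), it then contains no diagonal of a square of $\Gamma$. Any induced cycle in $\Lambda$ is therefore Morse in $\Gamma$, and so has length less than $5$. Proposition~\ref{prop:groups}(3) now applies.
\end{proof}

This completes the proof of the threshold.

\subsection*{Morse $4$--cycles}

In a $4$--tuple each vertex lies on one diagonal rather than two. This changes the constant $\lambda$ to $1$ and gives \cite[Proposition 3.6, Corollaries 3.7 and 3.8]{Susse}, again without the margin $\epsilon$.

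\begin{prop}\label{prop:square}
If $np\to\infty$ and $p\le\sqrt{\log n/n}$, then a.a.s.\ at least two squares of $\Gamma$ are spanned by clean tuples. These squares are Morse, so a.a.s.\ $W_\Gamma$ has a Morse subgroup $\mathbb Z^2$.
\end{prop}

\begin{proof}
Put $\nu=np\sqrt\theta$. Then $\nu^2=xne^{-x}\ge x$, so $np\le\nu e^{\nu^2/2}$ and $\nu\to\infty$. By Lemma~\ref{lem:theta}, the number $Y$ of clean $4$--tuples has mean $(1+o(1))\nu^4$. For two $4$--tuples covering $s$ vertices, \eqref{eq:pair} holds with $|F|\ge s$ and $|D|\ge s/2$. Thus $\E[Y^2]\le(1+o(1))\nu^8+O(\nu^7)$, and a.a.s.\ $Y\ge\E[Y]/2>8$. A single square accounts for only eight tuples.
\end{proof}

The \emph{square graph} $\square(\Gamma)$ has the squares of $\Gamma$ as its vertices, two being adjacent when they share a diagonal. The deductions below follow those of \cite{Susse}.

\begin{cor}
If $np\to\infty$ and $p\le\sqrt{\log n/n}$, then a.a.s.\ $\square(\Gamma)$ is disconnected and has an isolated vertex, and no right-angled Artin group is quasi-isometric to $W_\Gamma$.
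\end{cor}

\begin{proof}
The two squares of Proposition~\ref{prop:square} are isolated vertices of $\square(\Gamma)$.

For the last assertion we may treat two ranges of $p$ separately. If $p\le\lambda\sqrt{\log n/n}$, use Theorem~\ref{thm:main}: the Morse boundary is a quasi-isometry invariant \cite{Cordes} and is totally disconnected for right-angled Artin groups \cite{CCS}.

In the remaining range $np/\log n\to\infty$, so $\Gamma$ is a.a.s.\ $6$--connected \cite{ER61}. Also $n^6p^{15}\to0$, so a.a.s.\ it has no clique of size $6$. Then $\Gamma$ is connected, is not complete and has no separating clique, which makes $W_\Gamma$ one-ended \cite[Section 8.7]{Davis}. A right-angled Artin group quasi-isometric to $W_\Gamma$ would thus have a connected defining graph. In such a group every Morse subset is hyperbolic or coarsely dense \cite[Corollary 7.4(d)]{RST}, so the same would hold in $W_\Gamma$.

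But let $C$ be a clean $4$--tuple. Then $W_C$ is Morse and not hyperbolic. Any vertex $v\notin C$ is non-adjacent to some $a\in C$, and the infinite cyclic group $\langle va\rangle$ meets $W_C$ trivially. So $W_C$ has infinite index and is not coarsely dense.
\end{proof}

\end{document}
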